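\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\tk}{\mathsf{TK}^{(2)}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\title{A short solution to Erd\H{o}s and Hajnal's odd cycle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two problems from the 1980s, due to Erd\H{o}s and Hajnal and to Erd\H{o}s, ask whether large chromatic number forces the reciprocals of the odd cycle lengths to have a large sum, and whether large average degree forces a cycle whose length is a power of 2. Liu and Montgomery settled both. Their main theorem says that, in a suitable bipartite sublinear expander, any two vertices are joined by paths of all lengths in a long interval, subject only to parity.

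We give a short proof of this theorem, with a slightly longer interval, and a short deduction of the results on even and odd cycles. The main simplification is to adjust the length of a path using a single non-tree edge of a breadth-first search tree.
\end{abstract}

\section{Introduction}

Which cycle lengths are forced by large average degree, or by large chromatic number? No single length is, since both parameters are unbounded on graphs of large girth. Liu and Montgomery~\cite{LM} showed, however, that each condition forces a long interval of lengths, even in the first case and odd in the second. Both results come from their main theorem, on paths of prescribed length in expanders~\cite[Theorem~2.7]{LM}.

In this paper we give a much shorter proof of that theorem, stated below as Theorem~\ref{thm:main}, and of both results on cycles. The only outside result we need is the theorem of Koml\'os and Szemer\'edi that every graph contains an expander, and it is used only to pass from Theorem~\ref{thm:main} to general graphs. We discuss even cycles in Section~\ref{sec:even}, odd cycles in Section~\ref{sec:odd}, and other proofs in Section~\ref{sec:other}.

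\subsection{Average degree and even cycle lengths}\label{sec:even}

The sum of the reciprocals of the cycle lengths was introduced in 1966 by Erd\H{o}s and Hajnal~\cite{EH}. In 1984, Gy\'arf\'as, Koml\'os and Szemer\'edi~\cite{GKS} proved that average degree $d$ makes this sum $\Omega(\log d)$. In the same year, Erd\H{o}s~\cite{E84} asked whether some constant average degree forces a cycle whose length is a power of~2. Sudakov and Verstra\"ete~\cite{SV08} showed in 2008 that average degree $e^{O(\log^* n)}$ suffices for $n$-vertex graphs. The following theorem gives the constant bound. It is \cite[Theorem~1.1]{LM}, where the bound on $L$ is $d/(10\log^{12}d)$.

\begin{theorem}\label{thm:even}
If $d$ is sufficiently large, then every graph with average degree $d$ has, for some $L\ge d/\log^6 d$, a cycle of each even length in $[\log^8L,L]$.
\end{theorem}

This interval contains a power of 2, and the reciprocals of its even members sum to at least $(1/2-o(1))\log d$.

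\subsection{Chromatic number and odd cycle lengths}\label{sec:odd}

The odd cycle problem, posed by Erd\H{o}s and Hajnal in 1981~\cite{E81}, is to show that the sum of the reciprocals of the odd cycle lengths tends to infinity with the chromatic number. Sudakov and Verstra\"ete~\cite{SV11} proved this under an extra condition on the independence ratio. The full solution is \cite[Theorem~1.4]{LM}, which is the following statement with $k^{1-\eps}$, for any fixed $\eps>0$, in place of $k/\log^{14}k$.

\begin{theorem}\label{thm:odd}
If $k$ is sufficiently large, then every graph with chromatic number $k$ has, for some positive integer $\ell$, a cycle of each odd length in $[\ell,\ell\cdot k/\log^{14}k]$.
\end{theorem}

The reciprocals of these lengths sum to at least $(1/2-o(1))\log k$, which the complete graph shows is asymptotically best possible.

\subsection{Other proofs and related work}\label{sec:other}

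Liu, Yu and Zeng~\cite{LYZ} recently obtained sharper intervals: $[C\log L/\log d,L]$ with $L\ge cd$ for even cycles, and $[\ell,ck\ell]$ for odd cycles. Their argument for even cycles takes about forty pages, and we do not recover these bounds. Ma~\cite{Ma} adapted the method of~\cite{LM} to graphs with minimum degree 3 and large girth. Milojevi\'c, Montgomery, Pokrovskiy and Sudakov~\cite{MMPS} used a modified form of the main theorem of~\cite{LM} to minimise the harmonic sum exactly. We know of no earlier short proof of any of Theorems~\ref{thm:even}, \ref{thm:odd} and~\ref{thm:main}.

Our proof keeps the overall plan of~\cite{LM} and several of its ideas, which are listed in Section~\ref{sec:sketch}. We do not treat the further application in~\cite{LM} to balanced subdivisions.

\section{Structure and proof sketches}

After fixing notation and defining expanders, we state the main theorem in Section~\ref{sec:main} and deduce Theorem~\ref{thm:even} from it. Its proof is sketched in Section~\ref{sec:sketch} and given in Sections~\ref{sec:prelim} and~\ref{sec:mainproof}. Theorem~\ref{thm:odd} is proved in Section~\ref{sec:oddproof}.

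\subsection{Notation}

Graphs are finite and logarithms are natural unless a base is shown. We write $|G|$, $\delta(G)$ and $d(G)$ for the order, minimum degree and average degree of $G$. For a vertex set $X$, let $N_G(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $B^r_G(X)$ be the set of vertices within distance $r$ of $X$. We often identify a subgraph with its vertex set, as in $G-P$.

The length of a path $P$ is $\ell(P)$. A \emph{geodesic} is a shortest path between its ends. The \emph{depth} of a rooted tree is the greatest distance in it from the root, and each vertex counts as its own descendant. In a connected bipartite graph, an integer is \emph{admissible} for vertices $x,y$ if it has the same parity as their distance. The graph $\tk_t$ is obtained from $K_{\lfloor t\rfloor}$ by subdividing each edge once; the original vertices are its \emph{branch vertices}.

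\subsection{Koml\'os--Szemer\'edi graph expansion}\label{sec:expand}

A graph $G$ is an \emph{$(\eps,k)$-expander} if $|N_G(X)|\ge \eps|X|/\log^2(15|X|/k)$ whenever $k/2\le |X|\le |G|/2$. We quote the following result in the form given in \cite[Theorem~2.2]{LM}.

\begin{theorem}[Koml\'os and Szemer\'edi~\cite{KS}]\label{thm:KS}
There is a constant $0<\eps_1\le 1$ such that, for all $k>0$, each graph $G$ contains an $(\eps_1,k)$-expander $H$ with $d(H)\ge d(G)/2$ and $\delta(H)\ge d(H)/2$.
\end{theorem}

We can do without the parameter $k$.

\begin{defn}
For $0<\eps\le 1$, a graph $G$ is an \emph{$\eps$-expander} if every vertex set $X$ with $1\le|X|\le |G|/2$ satisfies
\begin{equation}\label{eq:exp}
|N_G(X)|\ge \frac{\eps|X|}{\log^2(3|X|)}.
\end{equation}
\end{defn}

Such a graph is connected. If $5\le k\le\delta(G)$ and $G$ is an $(\eps,k)$-expander, then it is an $\eps$-expander. Indeed, $15|X|/k\le 3|X|$, which deals with $|X|\ge k/2$, and smaller non-empty sets have $|N_G(X)|\ge\delta(G)-|X|\ge|X|$.

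\subsection{A stronger version of Theorem~\ref{thm:even}}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $0<\eps\le1$ and let $d$ be sufficiently large in terms of $\eps$. Let $G$ be a $\tk_{d/2}$-free bipartite $\eps$-expander with $n$ vertices and $\delta(G)\ge d$. Then any two distinct vertices $x,y$ of $G$ are joined by a path of length $\ell$, for every admissible $\ell\in[\log^7n,\,n/\log^5n]$.
\end{theorem}

Theorem~2.7 of~\cite{LM} is this statement for $(\eps_1,\eps_2d)$-expanders, where $\eps_1$ is a small constant and $0<\eps_2<1/5$ is fixed, and for $\ell\in[\log^7n,n/\log^{12}n]$. It follows from Theorem~\ref{thm:main} by the remark above, as $5\le\eps_2d\le\delta(G)$ for large $d$.

Call a connected bipartite graph with at least one edge \emph{$L$-flexible} if any two distinct vertices in it are joined by a path of each admissible length in $[2\log^7L,L]$.

\begin{cor}\label{cor:flex}
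If $d$ is sufficiently large, then every graph with average degree at least $d$ has an $L$-flexible subgraph for some $L\ge d/\log^6d$.
\end{cor}

\begin{proof}
Keep the edges of a maximum cut and apply Theorem~\ref{thm:KS} with $k=5$. This gives a bipartite $\eps_1$-expander $H$ with $\delta(H)\ge d/8$. If $H$ is $\tk_{d/16}$-free, then Theorem~\ref{thm:main} shows that it is $L$-flexible with $L=|H|/\log^5|H|\ge d/\log^6d$.

Otherwise $H$ contains $\tk_t$ with $t=\lfloor d/16\rfloor$, and we check that this graph is $t$-flexible. Given distinct vertices $x,y$ in it, choose distinct branch vertices $x',y'$ which are equal or adjacent to $x,y$ respectively. At least $t-4$ branch vertices are neither equal nor adjacent to $x$ or $y$. Going from $x'$ to $y'$ through $j$ of these, where $1\le j\le t-4$, gives an $x,y$-path of length $2j+2+e$, where $e\in\{0,1,2\}$ does not depend on $j$. This covers all admissible lengths in $[6,t]$.
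\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Take an edge $xy$ in the subgraph given by Corollary~\ref{cor:flex}. For each even $\ell\in[\log^8L,L]$, there is an $x,y$-path of length $\ell-1$, and the edge $xy$ closes it into a cycle.
\end{proof}

\subsection{Proof sketch for Theorem~\ref{thm:main}}\label{sec:sketch}

Let $m$ be of order $\log^3n$. Informally, a vertex is \emph{free} if it reaches more than half of $G$ in $O(m)$ steps through unused vertices. Any two free vertices are then joined by a path of length $O(m)$. We grow a path from $x$, keeping its last vertex free, while a reserved tree keeps $y$ free. The path first passes through $7m$ \emph{adjusters}, each offering two routes whose lengths differ by 2. It is then extended to nearly the right length and joined to $y$, and the adjusters correct the error. This is the plan of~\cite{LM}. Three observations make it quick to carry out.

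\paragraph{Adjusters from one edge.}
Take a breadth-first search tree from the last vertex $u$ of the path, and a non-tree edge $av$ with $a$ nearer to $u$. We can reach $a$ along the tree, or reach $v$ along the tree and step back to $a$, which takes two more steps. These routes are covered by two geodesics, and geodesics are too thin to stop almost any vertex from being free. So almost any edge will do, and the adjuster is already attached to the path. This replaces the construction and linking of adjusters in \cite[Lemmas~4.2, 4.3 and~4.7]{LM}.

\paragraph{Splitting a tree.}
To get disjoint large trees at $u$ and $y$, take a large tree at $u$ and protect only the vertices which have more than half of the tree below them. These form one path. Now let $y$ expand, taking each vertex it meets together with all its descendants. No single step takes more than half of the tree, so we can stop when both shares are large. This replaces \cite[Lemmas~3.11 and~3.13]{LM}.

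\paragraph{Moving between large balls.}
After any small set is deleted, some ball of radius $m$ still contains more than half of the vertices. To lengthen the path, delete it, find such a ball and walk to it. The new last vertex is automatically free. This replaces \cite[Lemma~3.14 and Corollary~3.15]{LM}.

\medskip

The following ingredients are due to Liu and Montgomery, and are reproved here in the form we need. Lemma~\ref{lem:giant} is a variant of \cite[Lemma~3.12]{LM}, and Proposition~\ref{prop:tk} is \cite[Proposition~3.16]{LM}. The proof of Lemma~\ref{lem:good} uses their notion of limited contact, their device of stopping a ball when it first grows slowly, and their pigeonhole argument for sets that fail to expand \cite[Sections~3.1 and~3.3]{LM}. Section~\ref{sec:oddproof} follows their strategy of arranging subgraphs in a cycle and varying paths in a third of them \cite[Section~5]{LM}; two extremal choices remove the case analysis. The use of breadth-first search levels to control cycle lengths is classical; see Bondy and Simonovits~\cite{BS} and Verstra\"ete~\cite{V}.

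\section{Preliminary expansion results}\label{sec:prelim}

In this section and the next, $\eps$, $d$, $n$ and $G$ are as in Theorem~\ref{thm:main}. Thus $d$, and hence $n$, is as large as we need, and implicit constants depend only on $\eps$. Set
\[
\eta=\frac{\eps}{2\log^2(2n)},\qquad q=\lceil 1/\eta\rceil,\qquad m=q\lceil\log_2n\rceil,
\]
so that $1/\eta=\Theta(\log^2n)$ and $m=\Theta(\log^3n)$.

\subsection{Expanding while avoiding sets}

\begin{lemma}\label{lem:grow}
Let $X\ne\varnothing$ and $W$ be disjoint vertex sets with $|W|\le\eta|X|$. Then $|B^m_{G-W}(X)|>n/2$. If also $|X|>n/4$, then $|B^q_{G-W}(X)|>n/2$.
\end{lemma}

\begin{proof}
By \eqref{eq:exp}, any set $B$ with $X\subseteq B\subseteq V(G)\setminus W$ and $|B|\le n/2$ has at least $2\eta|B|-|W|\ge\eta|B|$ neighbours in $G-W$. So the balls around $X$ grow by a factor of at least $1+\eta$ at each step until they have more than $n/2$ vertices. Finally, $(1+\eta)^q\ge2$ and $(1+\eta)^m\ge n$.
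\end{proof}

\begin{defn}
A vertex $v\notin W$ is \emph{$r$-free in $G-W$} if $|B^r_{G-W}(v)|>n/2$.
\end{defn}

Applying Lemma~\ref{lem:grow} to a ball around $v\notin W$ gives the following test:
\begin{equation}\label{eq:free}
\text{if }|W|\le\eta\,|B^r_{G-W}(v)|,\text{ then $v$ is $(r+m)$-free in $G-W$.}
\end{equation}

\begin{lemma}\label{lem:giant}
If $|W|\le\eta n/4$, then some vertex is $m$-free in $G-W$.
\end{lemma}

\begin{proof}
We find sets $X_i\subseteq V(G)\setminus W$ with $|X_i|\le\lceil n/2^i\rceil$ and $|B^{iq}_{G-W}(X_i)|>n/2$, starting from $X_0=V(G)\setminus W$. Given $X_i$, split it into two parts as evenly as possible. One part, $X_{i+1}$ say, has $|B^{iq}_{G-W}(X_{i+1})|>n/4$, and by Lemma~\ref{lem:grow} this ball exceeds $n/2$ after $q$ further steps. When $i=\lceil\log_2n\rceil$, the set $X_i$ is a single vertex.
\end{proof}

\subsection{Disjoint trees}

The next lemma reserves a tree of any chosen size at $y$ while leaving another vertex $u$ free. All it asks is that $y$ can expand past one path.

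\begin{lemma}\label{lem:split}
Let $T\subseteq G-W$ be a tree rooted at $u$, with depth at most $r$ and $|T|\ge n/4$. Then $T$ contains a path $S$ starting at $u$ with the following property.

Suppose that $y$ is $s$-free in $G-W-S$, and that $t$ is a positive integer with $|W|+t\le\eta n/10$. Then $G-W$ contains a tree $Y$ rooted at $y$, with $t$ vertices and depth at most $r+s$, such that $u$ is $(r+m)$-free in $G-W-Y$.
\end{lemma}

\begin{proof}
Let $S$ consist of the vertices with more than $|T|/2$ descendants in $T$. This set contains $u$, is closed under taking parents, and contains at most one child of each vertex. So it is a path starting at $u$.

Go through the vertices of $B^s_{G-W-S}(y)$ in order of distance from $y$ in $G-W-S$. Put each into a set $R$, together with all its descendants if it lies in $T$, and stop as soon as $|R|\ge t$. Each step adds at most $|T|/2$ vertices, so $|R|\le t+|T|/2$. Every vertex of $R$ is within distance $r+s$ of $y$ in $G[R]$. Let $Y$ be the tree formed by the first $t$ vertices of a breadth-first search of $G[R]$ from $y$.

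As $R\cap V(T)$ is closed under taking descendants, $T-R$ is a tree rooted at $u$ with depth at most $r$. It avoids $W\cup Y$ and has at least $|T|/2-t\ge n/10$ vertices. Since $|W\cup Y|\le\eta n/10$, the result follows from \eqref{eq:free}.
\end{proof}

\subsection{Subdivisions in skewed bipartite graphs}

The hypothesis that $G$ is $\tk_{d/2}$-free is used only through the following fact.

\begin{prop}\label{prop:tk}
For any vertex set $W$, at most $|W|^2$ vertices outside $W$ have $d/2$ or more neighbours in $W$.
\end{prop}

\begin{proof}
Take these vertices in turn, and assign to each a pair of its neighbours in $W$ that has not yet been assigned. If this fails at $v$, then every pair in $N_G(v)\cap W$ has its own common neighbour outside $W$, which gives a copy of $\tk_{d/2}$. So it never fails, and there are at most as many such vertices as pairs in $W$.
\end{proof}

\subsection{Expanding while avoiding geodesics}

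\begin{defn}
A vertex $a\notin U$ is \emph{$U$-good} if it is $2m$-free in $G-U-Q$ for every set $Q\not\ni a$ that is covered by two geodesics of $G-U$, each of length at most $3m$.
\end{defn}

\begin{lemma}\label{lem:good}
Every vertex is $\varnothing$-good. If $|U|\le\log^{10}n$, then all but at most $n^{1/3}$ vertices of $G-U$ are $U$-good.
\end{lemma}

\begin{proof}
Let $|U|\le\log^{10}n$, $G'=G-U$, $\rho=\lceil\log^{1/2}n\rceil$ and $D=\rho^{30}$, so that $D=\Theta(\log^{15}n)$. Call a set $A\subseteq V(G')$ a \emph{pocket} if
\[
d/3\le|A|\le D\qquad\text{and}\qquad|N_{G'}(A)|\le|A|^{0.97}.
\]

\begin{claim}\label{cl:pocket}
Suppose that $a$ has degree at least $d/2$ in $G'$ and is not $U$-good. Then $a$ lies in a pocket $A_a$ whose vertices are all within distance $\rho$ of $a$ in $G[A_a]$.
\end{claim}

\begin{poc}
Let $Q$ witness that $a$ is not $U$-good, and let $b_j=|B^j_{G'-Q}(a)|$. As $|U\cup Q|\le\eta D$ and $\rho\le m$, \eqref{eq:free} shows that $b_\rho<D=\rho^{30}$.

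The vertices within distance $j$ of $a$ in $G'$ are within distance $2j$ of each other. So at most $2j+1$ of them lie on any geodesic of $G'$, and at most $4j+2$ lie in $Q$. In particular, $b_1\ge d/2-6\ge d/3$.

Let $j\ge1$ be least with $b_{j+1}<(j+1)^{30}$, and let $A_a=B^j_{G'-Q}(a)$. Then $j<\rho$, so $d/3\le|A_a|\le D$. Also $|A_a|\ge j^{30}$, and $j$ is large because $(j+1)^{30}>d/3$. Hence
\[
|N_{G'}(A_a)|\le (j+1)^{30}-j^{30}+4(j+1)+2\le 31j^{29}\le31|A_a|^{29/30}\le|A_a|^{0.97}.\qedhere
\]
\end{poc}

If $U=\varnothing$, then a pocket would violate \eqref{eq:exp}, as $d$ is large and $D\le n/2$. This proves the first statement. In general pockets may exist, but there are few disjoint ones.

\begin{claim}\label{cl:few}
Any family of pairwise disjoint pockets has fewer than $n^{1/4}$ members.
\end{claim}

\begin{poc}
Suppose not. By Proposition~\ref{prop:tk}, at most $|U|^2$ members contain a vertex with $d/2$ or more neighbours in $U$. Discard these, and keep at least $n^{1/5}$ of the others, all of the same size $s$. Each of them has at most $sd/2\le2s^2$ neighbours in $U$.

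Let $t=s^{30}$, and note that $t\le D^{30}=n^{o(1)}$. We choose $t$ of these pockets so that their union $X$ has at most $t$ neighbours in $U$. If $s\ge\log^{1/3}n$, then $|U|\le t$ and any choice works. If $s<\log^{1/3}n$, then $U$ has at most $(|U|+1)^{2s^2}=n^{o(1)}$ subsets of size at most $2s^2$. So some $t$ of the pockets have the same neighbourhood in $U$, and it has size at most $2s^2\le t$.

Now $|X|=ts=s^{31}\le n/2$. As $s\ge d/3$ is large,
\[
|N_G(X)|\le t+ts^{0.97}<\frac{\eps\, ts}{\log^2(3s^{31})},
\]
contradicting \eqref{eq:exp}.
\end{poc}

By Proposition~\ref{prop:tk}, at most $|U|^2$ vertices have degree less than $d/2$ in $G'$. Every other vertex $a$ of $G'$ that is not $U$-good has a pocket $A_a$ from Claim~\ref{cl:pocket}. Let $Z$ be the union of a maximal disjoint family of these pockets, so that $|Z|\le n^{1/4}D$ by Claim~\ref{cl:few}.

Each $A_a$ meets $Z$, and every vertex in a pocket has degree at most $2D$ in $G'$. Thus $a$ is reached from $Z$ by a path in $G'$ of length at most $\rho$ whose vertices all have degree at most $2D$ in $G'$. The number of vertices that are not $U$-good is therefore at most
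\[
|U|^2+|Z|(2D)^{\rho+1}\le n^{1/4+o(1)}\le n^{1/3}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

We give two ways to extend a path whose last vertex is free, and then combine them.

\subsection{Adding one adjuster}

\begin{lemma}\label{lem:adjust}
Let $|U|\le\log^{10}n$ and let $u$ be $2m$-free in $G-U$. Then $G-U$ contains two paths $P,P'$ from $u$ to the same vertex $a$, with $\ell(P)<3m$ and $\ell(P')=\ell(P)+2$, such that the set $Q=V(P\cup P')\setminus\{a\}$ has size at most $6m$ and $a$ is $2m$-free in $G-U-Q$.
\end{lemma}

\begin{proof}
Let $F$ be the set of vertices of $G-U$ outside $B^{3m}_{G-U}(u)$. The ball $B^m_{G-U}(F)$ is disjoint from $B^{2m}_{G-U}(u)$, so it has fewer than $n/2$ vertices. By Lemma~\ref{lem:grow}, $|F|\le|U|/\eta$.

Let $W$ consist of $U$, $F$ and the vertices that are not $U$-good. By Lemma~\ref{lem:good}, $|W|\le2n^{1/3}$. By Proposition~\ref{prop:tk}, at least $n-|W|-|W|^2\ge n/2$ vertices have degree at least $d/2$ in $G-W$. So $G-W$ has at least $nd/8\ge n$ edges.

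Let $T$ be a breadth-first search tree from $u$ in $G-U$. Some edge $av$ of $G-W$ is not in $T$. As $G$ is bipartite, we may assume that $a$ and $v$ are at distances $i$ and $i+1$ from $u$ in $G-U$, where $i+1\le3m$ because $v\notin F$. Let $P$ be the path in $T$ from $u$ to $a$. Let $P'$ be the path in $T$ from $u$ to $v$, followed by the edge $va$. This is a path, since $a$ is in the same level as the parent of $v$ and is not that parent.

The lengths of $P$ and $P'$ are $i$ and $i+2$, and $|Q|\le2i+1\le6m$. The set $Q$ is covered by the two tree paths, which are geodesics of $G-U$. As $a$ is $U$-good, it is $2m$-free in $G-U-Q$.
\end{proof}

\subsection{Lengthening a path}

The second extension has no adjuster, but it can avoid a much larger set.

\begin{lemma}\label{lem:hop}
Let $|W|+1\le\eta n/4$ and let $w$ be $3m$-free in $G-W$. Then $G-W$ contains a path $P$ from $w$ to a vertex $w'$, with $1\le\ell(P)\le3m$, such that $w'$ is $2m$-free in $G-W-(P-w')$.
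\end{lemma}

\begin{proof}
By Lemma~\ref{lem:giant}, $G-W-w$ contains a ball $Z$ of radius $m$ with more than $n/2$ vertices. This ball meets $B^{3m}_{G-W}(w)$. Let $P$ be a shortest path from $w$ to $Z$ in $G-W$. Its last vertex $w'$ is its only vertex in $Z$, and all of $Z$ is within distance $2m$ of $w'$ in $G[Z]$.
\end{proof}

\subsection{Paths with specific lengths}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x$, $y$ and $\ell$ be as in the theorem.

\medskip\noindent\textbf{Step 1: a small tree at $y$.}
By Lemma~\ref{lem:grow}, $|B^m_G(\{x,y\})|>n/2$. A breadth-first search from $\{x,y\}$ divides this ball between two disjoint trees of depth at most $m$, rooted at $x$ and $y$, in which all paths from the root are geodesics of $G$. By symmetry, assume that the tree at $x$ has more than $n/4$ vertices.

Apply Lemma~\ref{lem:split} to this tree with $W=\varnothing$. The path $S$ it gives is a geodesic avoiding $y$, so $y$ is $2m$-free in $G-S$ by Lemma~\ref{lem:good}. We obtain a tree $Y_0$ rooted at $y$, with $\lceil\log^9n\rceil$ vertices and depth at most $3m$, such that $x$ is $2m$-free in $G-Y_0$.

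\medskip\noindent\textbf{Step 2: the adjusters.}
Starting with $u=x$ and $A=\varnothing$, repeat the following $7m$ times: apply Lemma~\ref{lem:adjust} with $U=A\cup V(Y_0)$, add $Q$ to $A$, and replace $u$ by $a$. Throughout, $u$ is $2m$-free in $G-A-Y_0$ and $|A|\le42m^2$, so $|U|\le\log^{10}n$ as required.

Each pair of paths meets the earlier pairs only in its first vertex, so we may choose $P$ or $P'$ independently in each round. Thus, at the end, there is some $p\le21m^2$ such that
\begin{equation}\label{eq:adj}
G[A\cup\{u\}]\text{ contains $x,u$-paths of lengths }p,\ p+2,\ \dots,\ p+14m.
\end{equation}

\medskip\noindent\textbf{Step 3: a large tree at $y$.}
As $u$ is $2m$-free in $G-A-Y_0$, this graph contains a tree rooted at $u$ with depth at most $2m$ and more than $n/2$ vertices. Apply Lemma~\ref{lem:split} to it with $W=A$. The resulting path $S$ avoids $Y_0$, and $|A\cup S|=O(\log^6n)\le\eta|Y_0|$. By \eqref{eq:free}, $y$ is $4m$-free in $G-A-S$. We obtain a tree $Y\subseteq G-A$ rooted at $y$, with $\lfloor\eta n/20\rfloor$ vertices and depth at most $6m$, such that $u$ is $3m$-free in $G-A-Y$.

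\medskip\noindent\textbf{Step 4: the long path.}
We grow a path $R$ from $u$ in $G-A-Y$, keeping its last vertex $w$ $3m$-free in $G-A-Y-(R-w)$. Begin with the single vertex $u$. While $p+\ell(R)<\ell-13m$, extend $R$ using Lemma~\ref{lem:hop} with $W=A\cup Y\cup(R-w)$. This is allowed, as $|W|+1\le42m^2+\eta n/20+\ell\le\eta n/4$. Since $p\le21m^2<\log^7n-13m$, and each extension adds between $1$ and $3m$ edges, we stop with
\[
\ell-13m\le p+\ell(R)<\ell-10m.
\]

\medskip\noindent\textbf{Step 5: the exact length.}
We have $|A\cup R|\le2n/\log^5n\le\eta|Y|$, because $\eta|Y|=\Theta(n/\log^4n)$. By \eqref{eq:free}, $y$ is $7m$-free in $G-A-R$. The ball of radius $7m$ around $y$ and the ball of radius $3m$ around $w$ in $G-A-(R-w)$ therefore intersect. So this graph contains a $w,y$-path $R'$ of length at most $10m$.

Now $R\cup R'$ is a $u,y$-path avoiding $A$. By \eqref{eq:adj}, $p+\ell(R)+\ell(R')$ is the length of an $x,y$-path, so it has the same parity as $\ell$. It lies in $[\ell-13m,\ell]$, and hence equals $\ell-2j$ for some integer $0\le j\le7m$. The $x,u$-path of length $p+2j$ from \eqref{eq:adj}, followed by $R\cup R'$, is an $x,y$-path of length $\ell$.
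\end{proof}

\section{Proof of Theorem~\ref{thm:odd}}\label{sec:oddproof}

We find an odd cycle which passes once through each of several disjoint flexible subgraphs, and then vary its route inside them.

Let $G$ have large chromatic number $k$, and set $d=\lfloor(k-1)/2\rfloor$ and $K=k/\log^{14}k$. Let $\cF$ be the family of all subgraphs of $G$ which are $L$-flexible for some $L\ge d/\log^6d$. For such $L$ we have $L/\lceil2\log^7L\rceil\ge d/(3\log^{13}d)\ge20K$. So each $H\in\cF$ has a positive integer $\ell_H$ with the following property.
\begin{itemize}
\item[\textbf{P}] Any two distinct vertices of $H$ are joined in $H$ by a path of each admissible length in $[\ell_H,20K\ell_H]$. In particular, they are joined by such a path of length at most $2\ell_H$.
\end{itemize}

\subsection{A minimal family of subgraphs}

By Corollary~\ref{cor:flex}, the edges lying in no member of $\cF$ form a graph with no subgraph of average degree at least $d$. This graph can be coloured greedily with $d$ colours. As $k>2d$, the union of the members of $\cF$ is not bipartite.

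Let $\cH\subseteq\cF$ be a minimal subfamily whose union $G^*$ is not bipartite, and let $\Lambda=\sum_{H\in\cH}\ell_H$. By minimality, every odd cycle in $G^*$ uses an edge of every member of $\cH$.

\begin{claim}\label{cl:ring}
The members of $\cH$ can be arranged in a cyclic order so that any two non-consecutive members are vertex-disjoint. Moreover, $G^*$ has an odd cycle of length at most $2\Lambda$.
\end{claim}

\begin{poc}
Choose an odd closed walk in $G^*$ which is a concatenation $R_1R_2\cdots R_r$, where each $R_i$ is a walk in some $H_i\in\cH$, with $r$ as small as possible. Then $r\ge2$. Cyclically consecutive graphs $H_i$ are different, as otherwise two pieces could be merged. Since $H_i$ is connected and bipartite, we may replace $R_i$ by any walk in $H_i$ with the same ends without changing its parity.

Suppose that $H_i$ and $H_j$ share a vertex $z$, where $2\le j-i\le r-2$. Reroute both $R_i$ and $R_j$ through $z$, and cut the closed walk at these two visits to $z$. This gives two closed walks, with $j-i+1$ and $r-(j-i)+1$ pieces. Both have fewer than $r$ pieces and one of them is odd, a contradiction.

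Thus non-consecutive graphs among $H_1,\dots,H_r$ are vertex-disjoint, and all $r$ graphs are distinct. Their union is not bipartite, so they are all the members of $\cH$. Taking each $R_i$ to be a geodesic of $H_i$ gives, by \textbf{P}, an odd closed walk of length at most $2\Lambda$, and this contains an odd cycle.
\end{poc}

\subsection{Choosing the subgraphs and the cycle}

Every cycle is 3-colourable. So, by Claim~\ref{cl:ring}, there is a family $\cH'\subseteq\cH$ of pairwise vertex-disjoint graphs with $\sum_{H\in\cH'}\ell_H\ge\Lambda/3$. Call an edge \emph{outer} if it lies in no member of $\cH'$. Let $C$ be an odd cycle in $G^*$ with as few outer edges as possible. By Claim~\ref{cl:ring}, it has at most $2\Lambda$ of them.

\begin{claim}\label{cl:once}
For each $H\in\cH'$, the intersection $C\cap H$ is a path with at least one edge.
\end{claim}

\begin{poc}
As $C$ uses an edge of $H$, its vertices in $H$ cut it into at least two segments. Each segment is a path with distinct ends in $H$ and no internal vertex in $H$. If every segment had a length admissible in $H$ for its ends, then $C$ would be even. So some segment $R$ does not; in particular, $R$ is not an edge of $H$. Joining the ends of $R$ by a path in $H$ gives an odd cycle in $G^*$ whose outer edges all lie on $R$. By the choice of $C$, no other segment has an outer edge.

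The first edge of any other segment meets $H$, so it lies in no other member of $\cH'$. As it is not outer, it lies in $H$, and is therefore the whole segment. Hence the other segments form a path in $H$, and this path is $C\cap H$.
\end{poc}

\subsection{Varying the paths}

For each $H\in\cH'$, replace $C\cap H$ by any path in $H$ with the same ends. By Claim~\ref{cl:once}, and as the members of $\cH'$ are vertex-disjoint and bipartite, the result is always an odd cycle. By \textbf{P}, the new path in $H$ may have any admissible length in $[\ell_H,20K\ell_H]$.

Taking the least such length for every $H\in\cH'$ gives an odd cycle of some length
\[
\ell\le2\Lambda+\sum_{H\in\cH'}2\ell_H\le4\Lambda.
\]
Taking the greatest gives one of length at least
\[
\sum_{H\in\cH'}(20K\ell_H-2)\ge12K\sum_{H\in\cH'}\ell_H\ge4K\Lambda\ge K\ell.
\]
We can pass from the first choice to the second by lengthening one path by 2 at a time. So $G$ has a cycle of each odd length in $[\ell,K\ell]$, which proves Theorem~\ref{thm:odd}.\qed

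\end{document}
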